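\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bN}{\mathbf{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\title{Finitely presented simple groups with BN-pairs\\ of all spherical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a single finitely presented torsion-free simple group has non-split
BN-pairs of all possible spherical types. In rank at least $3$ this answers a question
of Ghadernezhad and Tent.
\end{abstract}

\section{Introduction}

Ghadernezhad and Tent \cite{GT} proved that the automorphism groups of the generalized
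$n$-gons of \cite{Te00} are simple. These were the first simple groups known to have a
spherical BN-pair of rank $2$ which is not of algebraic origin. (Split BN-pairs of rank
$2$ are classified in \cite{TVM,Te04}. See \cite{EGT} for related simplicity results and
\cite{Te26} for a recent survey.) Their groups are uncountable, and their method is tied
to rank $2$. In rank at least $3$ the irreducible spherical buildings are classified
\cite{Ti74}, so only the group can be exotic. The question was left open in \cite{GT}
whether a non-algebraic group acting on such a building with a BN-pair can be simple.

We show that it can, in every type, and that it can even be finitely presented. One group
serves for all types: the simple groups of Burger and Mozes \cite{BM} have \emph{non-split
BN-pairs of every spherical type without components $H_3$ and $H_4$}
(Theorem~\ref{t:main}). By a theorem of Tits \cite{Ti77} the excluded types occur in no
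group at all. In rank $2$ the polygon can be chosen to contain any given countable
polygon, and so to be non-Moufang. We know of no earlier example of an infinite finitely
generated simple group with an irreducible spherical BN-pair of rank at least $2$.

In \cite{GT} the geometry is given and the group has to be proved simple. We start from a
simple group and build the geometry. All we use about the group is a suitable action on a
tree. We begin with a building freely generated by copies of a given one, indexed by the
group, and identify its apartments one orbit at a time. The main task is to show that
these identifications cause no collapse. Each vertex of the tree gives a way of solving
all the imposed equations recursively, and we show that the solution does not depend on
the vertex. In higher rank the resulting action is semilinear.

The closest earlier work on the group theoretic side is the theorem of Fima, Le Ma\^itre,
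Moon and Stalder \cite{FLMS} that groups with such an action on a tree are highly
transitive, and so have a BN-pair of rank $1$. Under stronger hypotheses on the action,
homogeneous actions on the random graph and on Urysohn spaces were constructed in
\cite{FMS,FLMM}. The idea of enlarging a stabilizer by one generic element at a time is
familiar from \cite{HO}. Free completions of polygons are due to Tits \cite{Ti77}, see
also \cite{Te11}. Our axioms for amalgams are a weak form of the stationary independence
relations of Tent and Ziegler \cite{TZ}, which M\"uller \cite{Mu} used to extend group
actions. No model theory is needed beyond the notion of a substructure.

We do not treat non-spherical types, about which \cite{GT} also asks. For many of them,
finitely presented simple examples are provided by Kac--Moody groups \cite{CR}. Nor do we
claim that our polygons have finite Morley rank, as those of \cite{GT} do.

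\section{Buildings and spherical BN-pairs}

Throughout, $(W,S)$ is a Coxeter system with $W$ finite and non-trivial. A type-preserving
action on a building of type $(W,S)$ is \emph{strongly transitive} if it is transitive on
the pairs consisting of an apartment and one of its chambers. The buildings of type
$I_2(n)$ are the \emph{generalized $n$-gons}, i.e.\ the bipartite graphs of diameter $n$
and girth $2n$. We do not include thickness in this definition. We always fix the
bipartition and assume $n\geq 3$.

\begin{theorem}[Tits]\label{t:tits}
\begin{enumerate}
\item {\rm\cite[\S3.2]{Ti74}} A group has a BN-pair of type $(W,S)$ if and only if it acts
strongly transitively on a thick building of this type. One can then take for $B$ and $N$
the stabilizers of a chamber and of an apartment containing it.
\item {\rm\cite{Ti77}} If $(W,S)$ has a component of type $H_3$ or $H_4$, then no group
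has a BN-pair of this type.
\end{enumerate}
\end{theorem}

A BN-pair is \emph{split} if $B=U(B\cap N)$ for a nilpotent normal subgroup $U$ of $B$.
Since $B\neq B\cap N$, the group $B$ then has a non-trivial abelian normal subgroup.

Let $\bH$ be a connected semisimple group of positive rank over a field $k$. Let $\bP$ be
a minimal parabolic $k$-subgroup and $\bN$ the normalizer of a maximal $k$-split torus of
$\bP$. If $K$ is an extension of $k$ over which $\bH$ has the same rank, then
$(\bP(K),\bN(K))$ is a BN-pair of $\bH(K)$ whose Weyl group is independent of $K$ and
represented in $\bN(k)$, see \cite[\S21]{Bo}. We write $\Delta(\bH,K)$ for its building,
with chamber set $\bH(K)/\bP(K)$. The rank does not change under purely transcendental
extensions. Indeed, a projective $k$-variety with a point over $k(X)$ has a point over
$k$, and this applies to the varieties of parabolic subgroups.

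Every irreducible $(W,S)$ other than $H_3$, $H_4$ and $I_2(n)$ is the type of
$\Delta(\bH,\mathbb Q)$ for a split group $\bH$.

\section{Groups acting on trees}

Let $T$ be a tree in which all valencies are at least $3$, viewed as a metric space with
edges of length $1$. Removing the midpoint of an edge leaves two \emph{half-trees} $U$
and $U^*$. We call this midpoint the \emph{root} of $U$ and of $U^*$.

\begin{definition}
An action of a group $G$ on $T$ is \emph{admissible} if
\begin{enumerate}
\item[(T1)] for any half-trees $U,V$ there is $g\in G$ with $gU\subseteq V$, and
\item[(T2)] no element $g\neq 1$ fixes a half-tree pointwise.
\end{enumerate}
\end{definition}

Up to suppressing vertices of valency $2$, these are the actions considered in
\cite{FLMS}: minimal, of general type and topologically free on the boundary.

\begin{lemma}\label{l:BM}
Suppose that $G=G_1*_CG_2$ is simple, where $G_1,G_2$ are free groups and $C$ has index at
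least $3$ in both. Then the action of $G$ on its Bass--Serre tree is admissible.
\end{lemma}

\begin{proof}
There are two orbits of half-trees, and every half-tree contains members of both. This
gives (T1). The action is faithful since $G$ is simple. Suppose that $g\neq1$ fixes a
half-tree pointwise. Choose disjoint half-trees $V_1,V_2$ and a vertex $y$ outside both.
By (T1) there are conjugates $g_1,g_2$ of $g$ such that $g_i$ moves only points of $V_i$.
They fix $y$, so they lie in a free group and have infinite order. As their supports are
disjoint, they generate $\mathbb Z^2$, a contradiction.
\end{proof}

Burger and Mozes \cite{BM} constructed finitely presented torsion-free simple groups of
this form. An explicit one is Rattaggi's group $\Sigma_0$ \cite{Ra}, an amalgam of two
free groups of rank $7$ over a subgroup of index $12$ in each. Our main result is:

\begin{theorem}\label{t:main}
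Let $G$ be a countable group with an admissible action on a tree, for example the finitely
presented torsion-free simple group $\Sigma_0$. The following are equivalent:
\begin{enumerate}
\item $(W,S)$ has no component of type $H_3$ or $H_4$;
\item some group has a BN-pair of type $(W,S)$;
\item $G$ has a non-split BN-pair of type $(W,S)$ and acts faithfully on its building.
\end{enumerate}
\end{theorem}

The proof also allows us to prescribe a part of the building.

\begin{theorem}\label{t:embed}
Let $G$ be as in Theorem~\ref{t:main}.
\begin{enumerate}
\item Every countable thick generalized $n$-gon is a subpolygon of a countable thick
generalized $n$-gon on which $G$ acts faithfully and strongly transitively.
\item Let $\bH$ be a connected semisimple group of positive rank over a countable field
$k$. Then there is a countable extension $K$ of $k$, over which $\bH$ has the same rank,
such that $G$ acts faithfully and strongly transitively on $\Delta(\bH,K)$.
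\end{enumerate}
In both cases the action can be chosen so that the pointwise stabilizer of an apartment
normalizes no non-trivial abelian subgroup of $G$.
\end{theorem}

From now on we fix a countable group $G$ with an admissible action on $T$. Condition (T2)
will be used in the following standard form.

\begin{lemma}\label{l:wander}
If $E\subseteq G\setminus\{1\}$ is finite, then every half-tree $U$ contains a half-tree
$V$ with $gV\cap V=\emptyset$ for all $g\in E$.
\end{lemma}

\begin{proof}
It suffices to treat one element $g$. Let $Y$ be the set of points fixed by $g$ if there
are any, and the axis of $g$ otherwise. Then $Y$ is convex, $g$-invariant and contains no
half-tree, so there is a vertex $y\in U\setminus Y$. Some edge at $y$ leads neither towards
$Y$ nor towards $U^*$. Let $V\subseteq U$ be the half-tree beyond its midpoint. The
geodesics from $V$ to $Y$ pass through $y$, and those from $gV$ pass through $gy$. As $y$
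and $gy$ are distinct and equidistant from $Y$, we have $gV\cap V=\emptyset$.
\end{proof}

\section{Free amalgams}

Let $\K$ be a class of countable structures in a fixed, possibly many-sorted, language.
Fix a quantifier-free formula which is satisfied by some tuple in each $A\in\K$. We call
these tuples the \emph{frames} of $A$ and write $Z(A)$ for the set of frames. A
\emph{link} between $A,B\in\K$ is either $\emptyset$ or a pair in $Z(A)\times Z(B)$.

\begin{definition}\label{d:free}
The class $\K$ \emph{has free amalgams} if the following hold.
\begin{enumerate}
\item[(K1)] $\K$ is closed under isomorphisms, unions of countable chains, and passing to
substructures which contain a frame.
\item[(K2)] To each link $\lambda$ between $A$ and $B$ is assigned a structure
$A*_\lambda B\in\K$, generated by embedded copies of $A$ and $B$, in which the two frames
of $\lambda$ coincide if $\lambda\neq\emptyset$. The assignment is compatible with
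isomorphisms and symmetric in $A$ and $B$.
\item[(K3)] If $\lambda$ is a link between $A$ and $B$ and $\lambda'$ is a link between $A$
and $B'$, then $(A*_\lambda B)*_{\lambda'}B'\cong(A*_{\lambda'}B')*_\lambda B$ over $A$,
$B$ and $B'$.
\end{enumerate}
We write $A*B$ for $A*_\emptyset B$.
\end{definition}

We need two such classes. The first is the class $\K_n$ of countable generalized
$n$-gons. Its language has the bipartition, adjacency, and binary functions listing the
vertices on the geodesic between two vertices at distance less than $n$ (for other pairs
they return the first argument). The frames are the ordered $2n$-cycles starting in a
fixed class of vertices. By the girth condition, every injective graph homomorphism
between generalized $n$-gons which respects the bipartitions is isometric, and so is an
embedding.

To \emph{add an arc} to a bipartite graph is to join two of its vertices by a new path of
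length $n-1$, respecting the bipartition. A generalized $n$-gon is \emph{free over} a
subgraph $X$ if it arises from $X$ by adding a well-ordered sequence of arcs. It is then
generated by $X$.

\begin{lemma}\label{l:completion}
Let $X$ be a countable bipartite graph of girth $2n$ without isolated vertices. There is a
countable generalized $n$-gon which is free over $X$, and it is unique up to isomorphism
over $X$.
\end{lemma}

\begin{proof}
Suppose that the bipartition allows an arc between two vertices whose distance is greater
than $n-1$, possibly infinite. Then their distance is at least $n+1$, so adding the arc
preserves the girth. We treat all such pairs, including those which arise on the way, in
$\omega$ steps. In the union, any two vertices of the appropriate classes have distance at
most $n-1$. As every vertex has a neighbour, the diameter is $n$.

For uniqueness, first let $\Gamma'$ be free over $Y$, and let $x,y\in Y$ have distance
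greater than $n-1$ in $Y$ but at most $n-1$ in $\Gamma'$. Consider the first arc whose
addition creates a path of length at most $n-1$ from $x$ to $y$. The interior vertices of
this arc have valency $2$ at that stage, so the path contains the whole arc. Thus $x$ and
$y$ are the ends of one of the added arcs.

Now let $\Gamma$ and $\Gamma'$ be free over $X$. We embed $\Gamma$ into $\Gamma'$ arc by
arc, sending arcs to arcs. At each stage the image $Y$ is the union of $X$ and some arcs of
$\Gamma'$, so $\Gamma'$ is free over $Y$. By the girth condition in $\Gamma$, the ends of
the next arc have images at distance greater than $n-1$ in $Y$. Their distance in
$\Gamma'$ is at most $n-1$ by parity, so they are the ends of an arc of $\Gamma'$ not yet
used, and the induction continues. The resulting embedding is onto because $X$ generates
$\Gamma'$.
\end{proof}

\begin{proposition}\label{p:polygons}
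The class $\K_n$ has free amalgams. In $A*B$ the polygons $A$ and $B$ are disjoint.
\end{proposition}

\begin{proof}
In a substructure containing a $2n$-cycle every vertex has a neighbour. Hence distance $n$
is realized within it, as well as all smaller distances, and it is a generalized $n$-gon.
The rest of (K1) is clear.

Given a link $\lambda$, let $X$ be the disjoint union of $A$ and $B$, with the two
$2n$-cycles identified to a cycle $\Sigma$ if $\lambda\neq\emptyset$. A cycle of $X$ lying
neither in $A$ nor in $B$ contains a path in $A$ and a path in $B$, each joining two
vertices of $\Sigma$ and using no edge of $\Sigma$. Both have length at least $n$, so $X$
has girth $2n$. Let $A*_\lambda B$ be the $n$-gon free over $X$. Then (K2) holds by
Lemma~\ref{l:completion}. So does (K3), since both sides are free over the graph obtained
by gluing $B$ and $B'$ to $A$ according to $\lambda$ and $\lambda'$.
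\end{proof}

For the second class let $\bH$ and $k$ be as in Theorem~\ref{t:embed}. Call a countable
extension $K$ of $k$ \emph{good} if each of its finitely generated subextensions embeds
over $k$ into a purely transcendental extension of $k$. Then $\bH$ has the same rank over
$K$ as over $k$. The tensor product over $k$ of two good fields is a domain with good field
of fractions. The function field $k(\bH)$ is good, since $\bH$ is unirational over $k$
\cite[18.2]{Bo}.

Let $\K_\bH$ consist of the pairs $(K,Z)$ where $K$ is good and $Z$ is a set with a simply
transitive right action of $\bH(K)$. The language has the field operations, constants for
$k$, the action, and functions giving the coordinates of the element $z^{-1}z'\in\bH(K)$
which takes $z$ to $z'$. The frames are the elements of $Z$.

The set $Z/\bP(K)$ is the chamber set of a building isomorphic to $\Delta(\bH,K)$, the Weyl
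distance from $z\bP(K)$ to $z'\bP(K)$ being the Bruhat cell of $z^{-1}z'$. The Bruhat cells
have representatives in $\bN(k)$ and hence are invariant under $\Aut(K/k)$. So the
automorphisms of $(K,Z)$ act on this building preserving types. A frame $z$ determines the
chamber $z\bP(K)$ in the apartment $z\bN(K)\bP(K)/\bP(K)$, and every chamber--apartment
pair arises in this way.

\begin{proposition}\label{p:torsors}
The class $\K_\bH$ has free amalgams. In $A*B$, a frame of $A$ and a frame of $B$ determine
different chambers.
\end{proposition}

\begin{proof}
A substructure containing a frame $z$ has the form $(K_0,z\bH(K_0))$ for a subfield
$K_0\supseteq k$, so (K1) holds. Let $A=(K,Z)$ and $B=(K',Z')$. For a link $(a,b)$ let $L$
be the field of fractions of $K\otimes_kK'$. The amalgam is $(L,a\bH(L))$, with $B$
embedded by $b\gamma\mapsto a\gamma$.

For the empty link let $L$ be the field of fractions of $K\otimes_kK'\otimes_kk[\bH]$, and
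let $\xi\in\bH(L)$ be the generic point given by the last factor. Choose $a\in Z$ and
$b\in Z'$. The amalgam is $(L,a\bH(L))$, with $B$ embedded by $b\gamma\mapsto a\xi\gamma$.
Other choices of $a,b$ replace $\xi$ by $\alpha\xi\beta$ with $\alpha\in\bH(K)$ and
$\beta\in\bH(K')$, and exchanging $A$ and $B$ replaces $\xi$ by $\xi^{-1}$. These
substitutions are induced by automorphisms of $L$ over $K\otimes_kK'$. This proves (K2).
The last assertion holds since $\xi\notin\bP(L)$.

In (K3) we may describe both links by means of frames of $A$. On either side the field is
then the field of fractions of the tensor product of the three given fields and one copy
of $k[\bH]$ for each empty link, and $B$ and $B'$ are embedded by the same formulas.
\end{proof}

Note that a finite product of classes with free amalgams has free amalgams: structures,
frames and amalgams are formed componentwise.

\section{Patches}

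This section concerns only the action of $G$ on $T$. To explain its purpose, suppose that
a structure is generated by copies of $A_0\in\K$ indexed by $G$. We will want to impose
equations $t_iz^-=z^+$ together with all their translates, where $z^\pm$ are frames
generated by the copies indexed by a finite set $F_i$. Each translate relates two finite
sets of copies, and can be solved for either of them in terms of the other. A half-tree
will tell us which one to solve for.

\begin{definition}\label{d:pattern}
Suppose that for $1\leq i\leq r$ we are given a finite set $F_i\subseteq G$ containing $1$,
an element $t_i\in G$, half-trees $U_i^+,U_i^-$ with $t_iU_i^-=(U_i^+)^*$, and an integer
$D_i$, where $1\leq D_1\leq\dots\leq D_r$.

A \emph{patch} of \emph{level} $i$ is a triple $p=(i,g,\pm)$ with $g\in G$. Its
\emph{support} is $F(p)=gF_i$ and its \emph{shadow} is $U(p)=gU_i^\pm$. The patches
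$(i,g,+)$ and $(i,gt_i,-)$ are \emph{partners}. We write $p^*$ for the partner of $p$, so
that $U(p^*)=U(p)^*$. We say that $p$ \emph{meets} a subset of $G$ if its support does.

These data form a \emph{pattern} of length $r\geq0$ if for all $i\leq r$:
\begin{enumerate}
\item[(P1)] $2|F_i|^2\,2^{-D_i}\leq 2^{-i-1}$;
\item[(P2)] if $p$ has level $i$ and $q\neq p$ is a patch of level at most $i$ which meets
$F(p)$, then either
\begin{enumerate}
\item $\dist(U(p),U(q))\geq D_i$, or
\item $q$ has level less than $i$, $F(q)\cup F(q^*)\subseteq F(p)$ and
$\dist(U(p),U(q^*))\geq D_i$.
\end{enumerate}
\end{enumerate}
In case (b) we say that $q$ is \emph{inside} $p$.
\end{definition}

Fix a pattern. The group $G$ acts on the patches by left multiplication, and a finite
subset of $G$ is met by only finitely many patches.

Let $x$ be a vertex or an end of $T$. A patch $p$ is \emph{active at $x$} if $x$ belongs to
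$U(p)$. Exactly one of two partners is active. A set $F\subseteq G$ is \emph{closed at $x$}
if $F(p)\cup F(p^*)\subseteq F$ for every active patch $p$ which meets $F$. Unions of closed
sets are closed.

We write $p\to q$ if $q$ meets $F(p^*)$ and $\dist(U(p^*),U(q))\geq D_i$, where $i$ is the
level of $q$. In this case $U(q)\subsetneq U(p)$.

\begin{lemma}\label{l:two}
Let $p$ and $q$ be active at $x$.
\begin{enumerate}
\item If $q\neq p$ meets $F(p)$, then one of $p,q$ is inside the other.
\item If $q$ meets $F(p^*)$, then $q$ is inside $p^*$ or $p\to q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The shadows of $p$ and $q$ intersect, so 1 follows from (P2). For 2 apply (P2) to the
distinct patches $p^*$ and $q$. If $p^*$ were inside $q$, then $U(q)$ and $U(p)$ would be
disjoint.
\end{proof}

\begin{lemma}\label{l:closure}
Let $F\subseteq G$ be finite. For every vertex $x$ the set $F$ is contained in a finite set
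which is closed at $x$. The same holds for at least one end $x$.
\end{lemma}

\begin{proof}
A \emph{chain} is a sequence $p_1\to\dots\to p_j$ in which $p_1$ meets $F$. Call it active
if $p_j$, and hence each of its terms, is active at $x$. Let $F'$ be the union of $F$ and
the sets $F(p_j)\cup F(p_j^*)$ for all active chains.

We claim that $F'$ is closed at $x$. Let $q$ be active and meet $F'$. If $q$ meets $F$, it
is a chain of length $1$. If $q$ meets $F(p_j^*)$, then by Lemma~\ref{l:two} it is inside
$p_j^*$ or it prolongs the chain. If $q$ meets $F(p_j)$, then it is equal to $p_j$, or
inside $p_j$, or $F(p_j)\subseteq F(q)$. In the last case $q$ meets $F$ or $F(p_{j-1}^*)$,
and we are in one of the previous cases. So $F(q)\cup F(q^*)\subseteq F'$, as claimed.

There are only finitely many chains of each length. It therefore suffices to bound the
length of the active chains. The shadows along a chain are nested, so the distances
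between consecutive roots add up, and there are finitely many choices for $p_1$. Hence for
each vertex $y$ there is a constant $c$ such that
\[\dist(y,U(p_j))\geq D_{i_2}+\dots+D_{i_j}-c\hspace{1cm}(*)\]
for all chains, where $i_s$ is the level of $p_s$. If $x$ is a vertex, taking $y=x$ gives
the required bound.

To find an end, fix a binary subtree of $T$ rooted at $y$, and let $x$ be the end of a
random ray in this subtree obtained by tossing a fair coin at each vertex. Then $x$ belongs
to a half-tree $V$ with probability at most $2^{-\dist(y,V)}$. For a patch $p$ of level $i$
there are at most $2|F_i||F_{i'}|$ patches $q$ of level $i'$ with $p\to q$. So the number
of chains with prescribed levels $i_2,\dots,i_j$ is at most $c'\prod_{s=2}^j2|F_{i_s}|^2$
for a constant $c'$. By $(*)$ and (P1), the probability that some chain of length $j$ is
active at $x$ is at most
\[2^cc'\Bigl(\sum_{i\leq r}2|F_i|^2\,2^{-D_i}\Bigr)^{j-1}\leq 2^cc'\,2^{1-j}.\]
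This is less than $1$ for large $j$.
\end{proof}

\begin{lemma}\label{l:region}
Every finite subset of $G$ is contained in a finite set $F$ for which there is a half-tree
$U$ with the following properties:
\begin{enumerate}
\item if a patch $q$ meets $F$, then either $U\subseteq U(q^*)$, or $U\subseteq U(q)$ and
$F(q)\cup F(q^*)\subseteq F$; in particular, $F$ is closed at every vertex of $U$;
\item if $g\neq1$ and $gF\cap F\neq\emptyset$, then $gU\cap U=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $F$ closed at an end $x$. For each of the finitely many patches $q$ meeting $F$, one
of $U(q),U(q^*)$ contains $x$. Choose $U$ inside all these half-trees. Then 1 holds, and by
Lemma~\ref{l:wander} we can shrink $U$ to obtain 2.
\end{proof}

\begin{proposition}\label{p:extend}
Every pattern of length $r-1$ extends to a pattern of length $r$ in which $F_r$ contains
any given finite set.
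\end{proposition}

\begin{proof}
Take $F_r=F$ and $U$ as in Lemma~\ref{l:region}, with $1\in F$. Then choose $D_r$ at least
as large as the previous $D_i$ and such that (P1) holds. Choose half-trees
$V^+,V^-\subseteq U$ at distance at least $D_r$ from each other and from $U^*$. By (T1)
there is $t_r$ with $t_r(V^-)^*\subseteq V^+$. Put $U_r^-=V^-$ and $U_r^+=t_r(V^-)^*$.

By equivariance it suffices to check (P2) for $p=(r,1,\pm)$. For $q=(r,1,\mp)$ we have (a)
by the choice of $V^\pm$. If $q=(r,g,\pm)$ or $(r,g,\mp)$ with $g\neq1$, then
$U(q)\subseteq gU\subseteq U^*$, so (a) holds again. If $q$ has level less than $r$, the two
alternatives in Lemma~\ref{l:region}.1 give (a) and (b), respectively.
\end{proof}

Now let $x$ be a vertex. Call an active patch \emph{maximal} if it is not inside another
active patch. By Lemma~\ref{l:two} the supports of the maximal patches are pairwise
disjoint, and every active patch has its support in one of them. The \emph{blocks} at $x$
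are these supports together with the \emph{free blocks} $\{g\}$, where $g$ lies in the
support of no active patch. They partition $G$. For maximal $p$ we say that the block
$F(p)$ \emph{depends on} the blocks intersecting $F(p^*)$. A free block depends on nothing.
A set is closed at $x$ if and only if it is a union of blocks which contains, with each
block, all those on which it depends.

\begin{lemma}\label{l:acyclic}
The dependence relation has no cycles.
\end{lemma}

\begin{proof}
Suppose that $p_1,\dots,p_m,p_{m+1}=p_1$ are active and that $p_{s+1}$ meets $F(p_s^*)$ for
all $s\leq m$. We may assume that $U(p_1)$ is minimal under inclusion among their shadows.
As $p_{m+1}$ has the same level as $p_1^*$, there is a least $j\geq2$ such that $p_j$ is not
inside $p_1^*$. Then $F(p_{j-1}^*)\subseteq F(p_1^*)$, so $p_j$ meets $F(p_1^*)$. By
Lemma~\ref{l:two} we have $p_1\to p_j$. Thus $U(p_j)\subsetneq U(p_1)$, a contradiction.
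\end{proof}

\section{Proof of the main theorem}

Fix a class $\K$ with free amalgams and $A_0\in\K$. For non-empty $F\subseteq G$, an
\emph{$F$-structure} is some $A\in\K$ together with embeddings $\iota_g\colon A_0\to A$,
$g\in F$, whose images generate $A$. Isomorphisms of $F$-structures are required to respect
the $\iota_g$, and so are unique when they exist. For $F'\subseteq F$ we write $A|F'$ for
the $F'$-structure generated by the corresponding images. For $h\in G$ we write ${}^hA$ for
the $hF$-structure obtained by renaming $\iota_g$ as $\iota_{hg}$. If $A$ is a $G$-structure
with ${}^hA\cong A$ for all $h$, then $G$ acts on $A$ by $h\circ\iota_g=\iota_{hg}$.

Suppose we are given a pattern of length $r$ and, for each $i\leq r$, an $F_i$-structure
$A_i$ with frames $z_i^+,z_i^-$. For a patch $p=(i,g,\pm)$ let $A(p)={}^gA_i$, an
$F(p)$-structure with distinguished frame $z(p)=z_i^\pm$.

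Let $x$ be a vertex and let $F\neq\emptyset$ be finite and closed at $x$. We define an
$F$-structure $M_x(F)$. By Lemma~\ref{l:acyclic} we can list the blocks of $F$ so that each
comes after those on which it depends. The first block is free, and for it we take a copy
of $A_0$. If $M$ has been built from the blocks so far, we treat the next block as follows.
\begin{itemize}
\item For a free block pass to $M*A_0$.
\item For a block $F(p)$ pass to $M*_\lambda A(p)$. If $M|F(p^*)\cong A(p^*)$, then
$\lambda$ links $z(p)$ with the image of $z(p^*)$ in $M$. Otherwise $\lambda=\emptyset$.
\end{itemize}

\begin{lemma}\label{l:order}
The structure $M_x(F)$ does not depend on the listing. For finite non-empty sets $F,F'$
closed at $x$ we have:
\begin{enumerate}
\item if $F'\subseteq F$, then $M_x(F)|F'\cong M_x(F')$;
\item if $F\cap F'=\emptyset$, then $M_x(F\cup F')\cong M_x(F)*M_x(F')$.
\end{enumerate}
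\end{lemma}

\begin{proof}
Any two listings are connected by transpositions of consecutive blocks, neither of which
depends on the other. If these are the first two blocks, both are free and we use the
symmetry in (K2). Otherwise both links are determined by the structure built before the two
blocks, and we use (K3). For 1, list the blocks of $F'$ first. For 2, list the blocks of $F$
first and use induction on the blocks of $F'$. The inductive step is the isomorphism
$(M*M')*_\lambda A\cong M*(M'*_\lambda A)$ for a link $\lambda$ between $M'$ and $A$, which
follows from (K3) and symmetry.
\end{proof}

By Lemma~\ref{l:closure} and (K1), the $M_x(F)$ have as their union a $G$-structure
$M_x^r$. By construction ${}^hM_x^r\cong M_{hx}^r$. So if $M_x^r$ is independent of $x$,
then $G$ acts on it, and we denote it by $M^r$. This is the case for $r=0$, where all blocks
are free. For $i\leq r$ we write $M_x^i$ for the structure obtained from the data of levels
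at most $i$. The following is the key step.

\begin{proposition}\label{p:invariant}
Suppose that for every $i\leq r$ the structure $M_x^{i-1}$ is independent of $x$ and
$A_i=M^{i-1}|F_i$. Then $M^r_x$ is independent of $x$. Moreover, for all $i\leq r$ we have
$M^r|F_i\cong A_i$, and $t_iz_i^-=z_i^+$ holds in $M^r$.
\end{proposition}

\begin{proof}
Let $x,y$ be adjacent vertices and let $m$ be the midpoint of their edge. Call a patch
\emph{critical} if its shadow has root $m$. These are the patches which are active at
exactly one of $x$ and $y$. The partner of a critical patch is critical.

Let $p$ be critical, and let $q\neq p$ meet $F(p)$ and be active at $x$ or $y$. Then $U(q)$
has distance at most $1/2$ from both $U(p)$ and $U(p^*)$. So (P2) leaves only one
possibility:
\[q\text{ is inside }p.\hspace{1cm}(**)\]
In particular $\dist(U(p),U(q^*))\geq1$, so $q$ is not critical. It follows that the
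critical patches have pairwise disjoint supports, that each of them is maximal at the
vertex where it is active, and that the sets $E(p)=F(p)\cup F(p^*)$ for critical $p$ are
closed at both $x$ and $y$.

We compute $M^r_x|E(p)$. Say that $p$ has level $i$ and is active at $x$. By $(**)$, every
patch which is active at $x$ and meets $F(p^*)$ is inside $p^*$, and so has level less than
$i$. Hence $F(p^*)$ is closed at $x$, and the recursion on it is the same as for the
pattern of length $i-1$. As $G$ acts on $M^{i-1}$ and $A_i=M^{i-1}|F_i$, we get
\[M_x^r|F(p^*)\cong M^{i-1}|F(p^*)\cong A(p^*).\]
The only other block of $E(p)$ is $F(p)$. Therefore
\[M_x^r|E(p)\cong A(p^*)*_\lambda A(p),\qquad\lambda=(z(p^*),z(p)).\hspace{1cm}(\dagger)\]
At $y$ the roles of $p$ and $p^*$ are exchanged. By the symmetry in (K2) we conclude that
$M_y^r|E(p)\cong M_x^r|E(p)$.

Let $C$ be the union of the sets $E(p)$ for critical $p$. By $(**)$, a patch which is active
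at $x$ or $y$ has its support in one of the $E(p)$ or disjoint from $C$. In the second case
it is active at both vertices. So the blocks outside $C$, and the patches defining them,
are the same at $x$ and at $y$.

Any finite set is contained in a finite set $F$ which is closed at $x$ and contains each
$E(p)$ that it intersects. By what we just saw, $F$ is also closed at $y$. At both vertices
we list the blocks of $F\cap C$ first. By Lemma~\ref{l:order} these yield the amalgam of
the structures $(\dagger)$ along empty links, which is the same for $x$ and $y$. We then
list the remaining blocks in the same order at both vertices, and they are attached by the
same rule. Thus $M_x^r|F\cong M_y^r|F$, and hence $M_x^r\cong M_y^r$. Since $T$ is
connected, $M_x^r$ is independent of $x$.

Finally, the patch $p=(i,1,+)$ is critical for some edge, and $p^*=(i,t_i,-)$. By
$(\dagger)$ we have $M^r|F_i\cong A_i$, and the images $z_i^+$ of $z(p)$ and $t_iz_i^-$ of
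$z(p^*)$ coincide.
\end{proof}

\begin{proposition}\label{p:limit}
The group $G$ acts on a structure $M\in\K$ containing $A_0$ in such a way that
\begin{enumerate}
\item $G$ is transitive on $Z(M)$;
\item the stabilizer of a frame normalizes no non-trivial abelian subgroup of $G$;
\item for every $u\neq1$ there is a substructure $A\in\K$ of $M$ such that $A$ and $uA$
generate the amalgam $A*uA$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate $G\setminus\{1\}$ as $u_1,u_2,\dots$. We choose the pattern and the
$A_r,z_r^\pm$ inductively so that Proposition~\ref{p:invariant} applies at each stage.
Suppose that this has been done up to level $r-1$, and put $u=u_r$.

We first prepare for 3. Take $F\ni1$ and $U$ as in Lemma~\ref{l:region}. Fix a vertex $y$
and use (T1) to move $U^*$ by some $h\in G$ into a half-tree containing neither $y$ nor
$u^{-1}y$. Then $y\in hU\cap uhU$, so $hF$ and $uhF$ are closed at $y$. They are disjoint
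by Lemma~\ref{l:region}.2 applied to $h^{-1}uh$. By Lemma~\ref{l:order}, the substructure
$A=M^{r-1}|hF$ and its image $uA$ generate $A*uA$ in $M^{r-1}$.

Now extend the pattern by Proposition~\ref{p:extend} so that $F_r$ contains $u$, $hF$,
$uhF$ and all previous $F_i$. Put $A_r=M^{r-1}|F_r$. By Proposition~\ref{p:invariant} the
$A_r$ form a chain. Each of them has only countably many frames. So by the usual
bookkeeping we can choose $z_r^\pm\in Z(A_r)$ in such a way that every pair of frames of
$M=\bigcup_rA_r$ occurs as $(z_r^-,z_r^+)$ for infinitely many $r$.

The $F_r$ exhaust $G$, so $M$ is a $G$-structure. For each finite $F'$ we have
$M|F'\cong M^r|F'$ for all large $r$. Hence ${}^gM\cong M$ for all $g$, the group $G$ acts
on $M$, and $t_rz_r^-=z_r^+$ holds in $M$ for all $r$. This gives 1, and 3 holds by the
choice of the $F_r$.

For 2, let $z$ be a frame and $u\neq1$. Choose $r$ with $u\in F_r$ and $z_r^+=z_r^-=z$.
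Then $t=t_r$ fixes $z$. Put $X=U_r^+\cup U_r^-$. Since $u^{\pm1}F_r\cap F_r\neq\emptyset$,
(P2) shows that $u^{\pm1}X$ has positive distance from $X$, and that $U_r^+$ and $U_r^-$
are disjoint. Hence $t$ maps $u^{\pm1}X$ into $U_r^+$, and $t^{-1}$ maps it into $U_r^-$.
So the commutator $(tut^{-1})u^{-1}(tu^{-1}t^{-1})u$ maps $X$ into $U_r^+\subsetneq X$, and
is non-trivial. Thus no abelian subgroup containing $u$ is normalized by $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:embed}]
Apply Proposition~\ref{p:limit} to $\K_n$ with $A_0$ the given polygon, or to $\K_\bH$ with
$A_0=(k,\bH(k))$. In both cases every chamber--apartment pair of the building of $M$ comes
from a frame, so the action is strongly transitive. In the first case $M$ is thick, because
it contains $A_0$ and $G$ is transitive on each class of vertices. The action on the
building is faithful by Proposition~\ref{p:limit}.3 together with
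Proposition~\ref{p:polygons} or~\ref{p:torsors}. The stabilizer of a frame fixes its
apartment pointwise, so the last assertion follows from Proposition~\ref{p:limit}.2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The group $\Sigma_0$ satisfies the hypothesis by Lemma~\ref{l:BM}. Clearly 3 implies 2, and
2 implies 1 by Theorem~\ref{t:tits}.

Assume 1. For each component of $(W,S)$ choose a class $\K_n$ or $\K_\bH$ of that type, and
a member of it whose building is thick. Apply Proposition~\ref{p:limit} to the product of
these classes, with $A_0$ the tuple of chosen members. Exactly as in the previous proof,
$G$ acts faithfully and strongly transitively on the product of the buildings of the
components of $M$. This is a thick building of type $(W,S)$, so $G$ has a BN-pair of this
type. The group $B$ contains the stabilizer of a frame, and so has no non-trivial abelian
normal subgroup. Hence the BN-pair is not split.
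\end{proof}

We end by noting how far these BN-pairs are from algebraic ones. Thick subpolygons of
Moufang polygons are Moufang \cite[\S5.2]{VM}. So if we apply Theorem~\ref{t:embed} to a
countable non-Moufang $n$-gon, such as the one studied in \cite{GT}, then the resulting
$n$-gon is non-Moufang. An irreducible building $\Delta(\bH,K)$ of rank at least $2$ is of
course Moufang, but $G$ intersects each of its root groups trivially. Indeed, the
intersection is nilpotent and normalized by the pointwise stabilizer of an apartment, so
its centre is trivial by Theorem~\ref{t:embed}. Finally, an infinite finitely generated
simple group such as $\Sigma_0$ is not residually finite, and so by Malcev's theorem it is
not linear over any field.

\end{document}
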